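\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\AComm}{\operatorname{AComm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thA}{Image Theorem}
\newtheorem*{thB}{Independence Theorem}
\newtheorem*{thC}{Non-simplicity Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Abelian quotients of commensurators of Coxeter groups}
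\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  If the Davis complex of a Coxeter group has non-discrete
  automorphism group, we show that the commensurator of the Coxeter
  group in it is not virtually simple. This answers a question of Amir
  and Lazarovich. We determine the image of Le Boudec's composition
  factor homomorphism on these commensurators, and construct a second
  homomorphism, with rational coefficients, which for a large class of
  Coxeter groups is independent of his.
\end{abstract}
\maketitle

\section{Introduction}

Lubotzky, Mozes and Zimmer \cite{LMZ} asked whether the commensurator
of a uniform lattice in the automorphism group of a regular tree has a
simple subgroup of index two. Caprace \cite{Caprace} proved that it has
a smallest non-trivial normal subgroup, which is simple, but Le Boudec
\cite{LeBoudec} recently showed that the answer is no. Building on work
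with Barnea, Ershov, Reid, Vannacci and Weigel \cite{BELRVW}, he
defined a homomorphism $d$ from the abstract commensurator of any group
to the free abelian group $\cA$ on the isomorphism classes of finite
simple groups. He proved that the commensurator of a uniform lattice of
a regular tree has image of infinite rank. For the abstract
commensurator of a non-abelian free group $F$ of finite rank he proved
more: the image of $d$ is
$$
\cA_0:=\Bigl\{\,\sum n_P[P]\in\cA~\Big|~\prod |P|^{n_P}=1\Bigr\}\,,
$$
and the kernel is the group $\AComm(F)$ generated by the automorphisms
of finite index subgroups, which is simple by \cite{BELRVW}.

Regular trees are the simplest Davis complexes. Amir and Lazarovich
\cite{AL} constructed simple lattices in products of a tree with the
Davis complex $X_{O_k}$ of the right-angled Coxeter group on an odd
graph $O_k$. They asked \cite[Question 7.7]{AL} whether the
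commensurator of a uniform lattice in $\Aut(X_{O_k})$ is simple. As for
trees, one must allow passage to a subgroup of finite index. In this
paper we answer the question in the negative, and do the same for the
commensurator of every Coxeter group whose Davis complex has
non-discrete automorphism group. We also show that, unlike for
$\Comm(F)$, one does not in general recover simplicity by passing to
the kernel of $d$.

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and Coxeter
matrix $(m_{st})$. We write $\Sigma$ for its Davis complex, with the
usual cell structure, and $C$ for the commensurator of $W$ in
$\Aut(\Sigma)$. The \emph{defining graph} $L$ has vertex set $S$, with
$s\ne t$ adjacent when $m_{st}<\infty$. The set of neighbors of $s$ is
$\lk(s)$, and $\st(s)=\lk(s)\cup\{s\}$. A \emph{symmetry} is a
permutation of $S$ preserving the $m_{st}$. We call $(W,S)$
\emph{flexible} if some non-trivial symmetry fixes some $\st(s)$
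pointwise. By Haglund and Paulin \cite{HP}, this is exactly the
condition for $\Aut(\Sigma)$ to be non-discrete. When it fails, $W$ has
finite index in $\Aut(\Sigma)$.

We prove three theorems. The first concerns $d$. The second concerns
the \emph{star homomorphism} $d_\star\colon C\to\cA_0\otimes\Q$, which
we introduce in Section \ref{sec:star}. The third applies the first two
to specific lattices.

\begin{thA}
  If $(W,S)$ is flexible then $d(C)=\cA_0$. In particular, $C$ maps
  onto a free abelian group of infinite rank, so it is neither
  virtually simple nor finitely generated.
\end{thA}

\begin{thB}
  Suppose that $(W,S)$ is flexible and irreducible, that $L$ is
  connected, and that no vertex of $L$ is adjacent to all the others.
  Then
  $$(d,d_\star)\colon C\to \cA_0\oplus(\cA_0\otimes\Q)$$
  is surjective. In particular, the kernel of $d$ in $C$ maps onto an
  infinite dimensional rational vector space.
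\end{thB}

\begin{thC}
  \emph{(1)} For $k\ge3$, the commensurator of a uniform lattice in
  $\Aut(X_{O_k})$ is not virtually simple, and neither is the kernel
  of $d$ in it.

  \emph{(2)} Let $p\ge8$ be divisible by $4$ and let $q\ge3$. The
  Bourdon building $I_{p,q}$ has a uniform lattice $W$ for which
  $\AComm(W)$ has infinite index in the kernel of
  $d\colon\Comm(W)\to\cA$.
\end{thC}

For regular trees, the Image Theorem sharpens Le Boudec's infinite rank
statement by identifying the image. Together with his description of
the kernel, it shows that every commensuration of a free uniform
lattice $F$ of a regular tree agrees, modulo $\AComm(F)$, with one
induced by an automorphism of the tree.

The homomorphism $d$ compares $W$ with a conjugate $gWg^{-1}$ by
counting composition factors. In the right-angled case, $d_\star$ makes
the same comparison between the two stabilizers of each hyperplane, and
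then averages over the hyperplanes. To compute these invariants we cut
a finite quotient of $\Sigma$ into two parts and reglue one of them by
a symmetry. The resulting value of $d$ is determined by two
permutations, which we can prescribe. The value of $d_\star$ is the
same element multiplied by a density, and we can vary this density
while keeping the permutations.

Our results do not decide whether $\ker d\cap\ker d_\star$ is simple.
For a regular tree $d_\star$ vanishes, and we leave open whether the
kernel of $d$ is simple in that case.

\section{The composition index}\label{sec:index}

We need Le Boudec's construction in a form which applies to arbitrary
commensurable subgroups. For a finite group $P$, let $[P]\in\cA$ be the
sum of its composition factors. If $H$ has finite index in a group $K$,
choose a finite index normal subgroup $N$ of $K$ contained in $H$ and
put
$$\iota(K:H):=[K/N]-[H/N]\,.$$
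By the Jordan--H\"older theorem this is independent of $N$, and it is
additive along chains of subgroups. For commensurable subgroups $K,K'$
of some group we put
$$\iota(K:K'):=\iota(K:H)-\iota(K':H)\,,$$
where $H$ is any finite index subgroup of $K\cap K'$. This
\emph{composition index} is invariant under simultaneous conjugation
and satisfies
\begin{equation}\label{eq:add}
  \iota(K:K'')=\iota(K:K')+\iota(K':K'')\,.
\end{equation}
If $K$ acts transitively on a finite set $Z$, we write $\iota(K;Z)$ for
the composition index of a point stabilizer. It depends only on the
image of $K$ in $\Sym(Z)$.

\begin{lemma}\label{le:order}
  If $K$ and $K'$ are commensurable subgroups of a group acting on a
  set, and both act simply transitively on it, then
  $\iota(K:K')\in\cA_0$.
\end{lemma}
\begin{proof}
  The homomorphism $\cA\to\Q_{>0}$ given by $[P]\mapsto|P|$ takes
  $\iota(K:K')$ to $[K:K\cap K']/[K':K\cap K']$. Both indices equal the
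  number of orbits of $K\cap K'$.
\end{proof}

Let $\cL$ be the set of subgroups of $\Aut(\Sigma)$ commensurable with
$W$. For $g\in C$ put
$$d(g):=\iota(W:gWg^{-1})\,.$$
By \eqref{eq:add} and conjugation invariance, $d$ is a homomorphism,
and $d(g)=\iota(\Lambda:g\Lambda g^{-1})$ for every $\Lambda\in\cL$.
It takes values in $\cA_0$, since $W$ is simply transitive on the
vertices of $\Sigma$. If $\Gamma$ and $\Gamma'$ have finite index in
$W$ and $g\Gamma'g^{-1}=\Gamma$, then
\begin{equation}\label{eq:d}
  d(g)=\iota(W:\Gamma)-\iota(W:\Gamma')\,.
\end{equation}
For subnormal $\Gamma$ and $\Gamma'$ this is the definition given in
\cite{LeBoudec}.

\section{The star homomorphism}\label{sec:star}

For $I\subset S$ let $W_I=\langle I\rangle$. Recall \cite{Davis} that
$\Sigma$ is simply connected, has vertex set $W$, and has a cell for
each coset $xW_J$ with $W_J$ finite. The edges join $x$ to $xt$ for
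$t\in S$, and the $2$--cells are the $2m_{tu}$--gons $xW_{\{t,u\}}$.

An automorphism $g$ of $\Sigma$ determines at each vertex $x$ a
permutation $\sigma_x$ of $S$, by the rule $g(xt)=g(x)\sigma_x(t)$.
Since $g$ takes $2$--cells to $2$--cells, $\sigma_x$ is a symmetry.
Moreover,
\begin{equation}\label{eq:local}
  \sigma_{xt}(u)=\sigma_x(u)\quad\text{whenever }t\in\st(u)\,.
\end{equation}
This is clear for $t=u$. Otherwise it holds because the edge labels
alternate both around $xW_{\{t,u\}}$ and around its image.

A \emph{flag} is a pair $f=(x,u)\in W\times S$, that is, an oriented
edge. Its \emph{star class} is
$$[f]:=\{(y,u)~|~y\in xW_{\st(u)}\}\,.$$
By \eqref{eq:local}, $\Aut(\Sigma)$ permutes the star classes. In the
right-angled case a star class consists of the oriented edges crossing
one hyperplane. We write $\Lambda_{[f]}$ for the stabilizer of $[f]$ in
a subgroup $\Lambda$. Thus $W_{[(x,u)]}=xW_{\st(u)}x^{-1}$, and this
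group is simply transitive on $[(x,u)]$.

\begin{definition}
  For $\Lambda,\Lambda'\in\cL$, choose a finite index subgroup $\Gamma$
  of $\Lambda\cap\Lambda'$ acting freely on the vertices of $\Sigma$,
  with $v(\Gamma)$ orbits. Put
  $$
  \iota_\star(\Lambda:\Lambda'):=\frac1{v(\Gamma)}
  \sum_{f\in\Gamma\backslash(W\times S)}
  \iota\bigl(\Lambda_{[f]}:\Lambda'_{[f]}\bigr)\in\cA\otimes\Q\,.
  $$
  For $g\in C$ put $d_\star(g):=\iota_\star(W:gWg^{-1})$.
\end{definition}

The summand depends only on the $\Gamma$--orbit of $f$. Replacing
$\Gamma$ by a subgroup of index $n$ multiplies both the sum and
$v(\Gamma)$ by $n$, so the choice of $\Gamma$ is immaterial.

All our $W$--sets will be right $W$--sets. For a finite one, $\Omega$,
define
$$
\mu(\Omega):=\frac1{|\Omega|}\sum_{u\in S}\sum_{p\in\Omega}
\iota\bigl(W_{\st(u)};\,pW_{\st(u)}\bigr)\,.
$$

\begin{proposition}\label{prop:star}
  The map $d_\star$ is a homomorphism $C\to\cA_0\otimes\Q$. Both $d$
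  and $d_\star$ vanish on the normalizer of each member of $\cL$. If
  $\Gamma$ and $\Gamma'$ have finite index in $W$ and
  $g\Gamma'g^{-1}=\Gamma$, then
  \begin{equation}\label{eq:dstar}
    d_\star(g)=\mu(\Gamma\backslash W)-\mu(\Gamma'\backslash W)\,.
  \end{equation}
\end{proposition}
\begin{proof}
  Using a single $\Gamma$ for three members of $\cL$ shows that
  $\iota_\star$ satisfies \eqref{eq:add}. An element $g\in C$ takes the
  $\Gamma$--orbits of vertices and of flags bijectively to the
  $g\Gamma g^{-1}$--orbits, and
  $(g\Lambda g^{-1})_{[gf]}=g\Lambda_{[f]}g^{-1}$. So $\iota_\star$ is
  invariant under conjugation by $C$. It follows that $d_\star$ is a
  homomorphism and that
  $d_\star(g)=\iota_\star(\Lambda:g\Lambda g^{-1})$ for all
  $\Lambda\in\cL$. This formula and its analogue for $d$ give the claim
  about normalizers. Both $W_{[f]}$ and $(gWg^{-1})_{[f]}$ are simply
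  transitive on $[f]$, so Lemma \ref{le:order} shows that
  $d_\star(g)\in\cA_0\otimes\Q$.

  Finally, for $f=(x,u)$, conjugation by $x^{-1}$ takes $W_{[f]}$ to
  $W_{\st(u)}$, and takes $\Gamma_{[f]}$ to the stabilizer in
  $W_{\st(u)}$ of the point $\Gamma x\in\Gamma\backslash W$. Hence
  $\iota_\star(W:\Gamma)=\mu(\Gamma\backslash W)$, and likewise for
  $\Gamma'$. Since
  $d_\star(g)=\iota_\star(W:\Gamma)-\iota_\star(gWg^{-1}:g\Gamma'g^{-1})$,
  we get \eqref{eq:dstar}.
\end{proof}

\section{Twists}\label{sec:twist}

From now on $(W,S)$ is flexible. We fix $s\in S$, a symmetry $\phi$
which fixes $\st(s)$ pointwise, and a generator $t$ moved by $\phi$. We
put $t'=\phi^{-1}(t)$, so $t$ and $t'$ are distinct and lie outside
$\st(s)$. We also write $\phi$ for the induced automorphism of $W$.
There is a splitting
$$
W=A*_EB\,,\qquad A=W_{\st(s)},\quad E=W_{\lk(s)},\quad
B=W_{S\setminus\{s\}}\,,
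$$
and $\phi$ fixes $A$ pointwise and preserves $B$.

The elements of $C$ that we use are periodic versions of the
automorphisms of Haglund and Paulin \cite{HP}. For trees they are
instances of the periodic recolorings of \cite{LMZ}, and when $\phi$ is
a transposition they are the Kempe switches studied by Lazarovich and
Levit \cite{LL}.

Let $\Omega$ be a $W$--set and $O\subset\Omega$ a $B$--invariant
subset. For $u\in S$ put
$$
p*u:=\begin{cases}p\,\phi(u)&\text{if }p\in O,\\
p\,u&\text{if }p\notin O.\end{cases}
$$
This defines an action of $B$, and it leaves the action of $A$
unchanged. So it defines a new $W$--set $\Omega^O$, the \emph{twist} of
$\Omega$ along $O$.

\begin{proposition}\label{prop:twist}
  If $\Omega$ is finite and transitive then so is $\Omega^O$, and there
  exists $g\in C$ with
  $$
  d(g)=\iota(W;\Omega)-\iota(W;\Omega^O)\,,\qquad
  d_\star(g)=\mu(\Omega)-\mu(\Omega^O)\,.
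  $$
\end{proposition}
\begin{proof}
  Choose $p_0\in\Omega$, with stabilizer $\Gamma$. Twist the right
  regular $W$--set along $\widetilde O=\{x\in W~|~p_0x\in O\}$, and
  define $g(x):=1*x$. Then $g(xu)=g(x)\sigma_x(u)$, where
  $\sigma_x=\phi$ if $g(x)\in\widetilde O$, and $\sigma_x$ is the
  identity otherwise.

  If $W_J$ is finite then $W_J\subset B$ or $W_J\subset A$. In either
  case $g(xw)=g(x)\sigma_x(w)$ for all $w\in W_J$. Thus $g$ extends to
  a self-map of $\Sigma$ which takes each cell isomorphically to a
  cell, and which induces the isomorphism $\sigma_x$ on the link of
  $x$. It is a covering map, and so an automorphism, as $\Sigma$ is
  simply connected.

  We have $p_0*x=p_0\,g(x)$. Hence $\Omega^O$ is transitive, and $g$
  maps the stabilizer $\Gamma'$ of $p_0\in\Omega^O$ bijectively to
  $\Gamma$. Left multiplication by $\Gamma$ preserves $\widetilde O$,
  so it commutes with the twisted action. For $\gamma\in\Gamma'$ this
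  gives
  $$g(\gamma x)=g(\gamma)*x=g(\gamma)(1*x)=g(\gamma)g(x)\,.$$
  So $g\Gamma'g^{-1}=\Gamma$ in $\Aut(\Sigma)$, whence $g\in C$. Now
  apply \eqref{eq:d} and \eqref{eq:dstar}.
\end{proof}

\section{Finite quotients and their graphs}\label{sec:graphs}

The $W$--sets which we twist will come from covers of a finite graph,
on which the subgroups $W_{\st(u)}$ containing $s$ are carried by
embedded subgraphs. In this section we construct the graph. The first
step is a separability statement, proved by the usual method of
reducing a linear representation.

\begin{lemma}\label{le:quotient}
  There is a homomorphism $\pi$ from $W$ onto a finite group, with
  $\phi$--invariant kernel, such that:
  \begin{enumerate}
  \item\label{it:gen} $\pi(x)\notin\pi(W_{S\setminus\{x\}})$ for every
    $x\in S$;
  \item\label{it:prod} if $(W,S)$ is irreducible, then
    $\pi(W_{S\setminus\{x\}}W_{S\setminus\{y\}})\ne\pi(W)$ for all
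    $x,y\in S$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $c_{xy}=2\cos(\pi/m_{xy})$, so that $c_{xx}=-2$, and $c_{xy}=2$
  when $m_{xy}=\infty$. On the real vector space with basis
  $\{a_y,v_y~|~y\in S\}$, let $x\in S$ act by
  $$xa_y=a_y+c_{xy}a_x\,,\qquad xv_y=v_y+\delta_{xy}a_x\,.$$
  On the span of the $a_y$ this is the geometric representation, and
  each generator acts on the whole space as an involution. To see that
  we have a representation of $W$, it remains to check that
  $(xy)^{m_{xy}}$ fixes $v_x$ when $x\ne y$ and $m_{xy}<\infty$. The
  invariant form is then positive definite on the plane spanned by
  $a_x$ and $a_y$. So this plane contains a vector $v$ with $xv=v+a_x$
  and $yv=v$. Both $x$ and $y$ fix $v_x-v$, and $(xy)^{m_{xy}}$ fixes
  $v$, as required.

  Let $\lambda_{xy}(w)$ be the coefficient of $a_x$ in $wv_y$.
  Generators other than $y$ fix $v_y$, and generators other than $x$ do
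  not change the coefficient of $a_x$. So $\lambda_{xy}$ vanishes on
  $W_{S\setminus\{x\}}W_{S\setminus\{y\}}$. On the other hand,
  $\lambda_{xx}(x)=1$. In the irreducible case, take a shortest
  sequence $y=y_0,y_1,\dots,y_n=x$ in which consecutive generators do
  not commute. Non-consecutive ones then commute, and we find
  $$\lambda_{xy}(y_n\cdots y_1y_0)=c_{y_0y_1}\cdots c_{y_{n-1}y_n}\ne0\,.$$

  The $c_{xy}$ are algebraic integers, so the ring $\mathcal O$ they
  generate is finitely generated as an abelian group. Choose $N\ge2$ so
  that none of these finitely many non-zero values lies in
  $N\mathcal O$, and let $\pi$ be the reduction of the representation
  modulo $N$. Its kernel is $\phi$--invariant because $\phi$ is induced
  by a permutation of the basis.
\end{proof}

Let $V=\pi(A)*_{\pi(E)}\pi(B)$. Then $\pi$ factors as
$W\to V\to\pi(W)$, and $\phi$ descends to $V$. Let $T$ be the
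Bass--Serre tree of $V$. We write $\epsilon$ for its base edge, and $b$
for the endpoint of $\epsilon$ corresponding to $\pi(B)$. The kernel
$F_0$ of $V\to\pi(W)$ acts freely and cocompactly on $T$, so it is free
of finite rank.

Call $I\subset S$ \emph{admissible} if $s\in I$ and $\phi(I)=I$. The
cases we need are $I=S$ and $I=\st(u)$ with $u\in\st(s)$. Let $V_I$ be
the image of $W_I$ in $V$, and let $T_I$ be the union of the
$V_I$--translates of the closed edge $\epsilon$. This is a subtree,
since every generator fixes an endpoint of $\epsilon$.

\begin{definition}
  A finite index characteristic subgroup $F$ of $F_0$ is \emph{clean}
  if, for every admissible $I$, each $f\in F$ with
  $fT_I\cap T_I\ne\emptyset$ lies in $V_I$.
\end{definition}

A finite index characteristic subgroup of a clean subgroup is again
clean.

\begin{lemma}
  Clean subgroups exist.
\end{lemma}
\begin{proof}
  The group $H=F_0\cap V_I$ acts freely and cocompactly on $T_I$. So it
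  is finitely generated, and the $f\in F_0$ with
  $fT_I\cap T_I\ne\emptyset$ form finitely many double cosets $Hf_jH$.
  By M.~Hall's theorem \cite{Hall}, a finitely generated subgroup of a
  free group is an intersection of finite index subgroups. Choose one
  which contains $H$ and none of the $f_j$ outside $H$. Do this for
  each $I$, and take a finite index characteristic subgroup of $F_0$
  inside the intersection.
\end{proof}

Fix a clean $F$ and put $\ol W=V/F$. Bars will denote images of
subgroups in $\ol W$, and generators keep their names. The finite
bipartite graph $\Delta=F\backslash T$ has \emph{$A$--vertices}
$\omega\ol A$, \emph{$B$--vertices} $\omega\ol B$, and edges
$\omega\ol E$, for $\omega\in\ol W$. The automorphism $\phi$ acts on
$\ol W$ and on $\Delta$. Since $\pi$ factors through $\ol W$, both
conclusions of Lemma \ref{le:quotient} hold in $\ol W$. In particular,
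$s\notin\ol B$ and $t,t'\notin\ol A$, and none of $t$, $t'$, $tt'$,
$t'tt'$ lies in $\ol E$. So
\begin{equation}\label{eq:four}
  e_0:=\ol E\,,\qquad e_1:=t\ol E\,,\qquad e_2:=t'\ol E\,,\qquad
  tt'\ol E
\end{equation}
are four distinct edges at the vertex $\ol B$. Note that
$\phi(e_0)=e_0$ and $\phi(e_2)=e_1$.

Let $I$ be admissible and let $R=\omega\ol W_I$ be a coset. We write
$\Delta_R$ for the subgraph formed by the edges $\rho\ol E$ with
$\rho\in R$. If $x\in V$ lifts $\omega$, then $\Delta_R$ is the image
of $xT_I$. As $F$ is normal and clean, two points of $xT_I$ have the
same image only if they differ by an element of $x(F\cap V_I)x^{-1}$.
Hence, with the base point lifted to $xb$,
\begin{equation}\label{eq:pi1}
  \pi_1(\Delta_R)=x(F\cap V_I)x^{-1}\,.
\end{equation}
We call $R$ \emph{active} if $\Delta_R$ contains both $e_0$ and $e_1$.

\begin{lemma}\label{le:active}
  Let $I$ be admissible and let $R$ be a coset of\/ $\ol W_I$.
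  \begin{enumerate}
  \item\label{it:both} If $\Delta_R$ contains $e_0$, then it contains
    both or neither of $e_1$ and $e_2$.
  \item\label{it:conn} If $R$ is active, then $\Delta_R$ remains
    connected when the open edges $e_0$, $e_1$, $e_2$ are removed.
  \item\label{it:count} The number $n_I$ of active cosets of\/
    $\ol W_I$ is independent of the clean subgroup $F$. It is positive
    if $t\in I$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $\Delta_R$ contains $e_0$ then $R=y\ol W_I$ for some $y\in\ol E$.
  So $\phi(R)=R$, which proves \eqref{it:both}.

  If $R$ is active then also $t\in\ol E\,\ol W_I\ol E$. Since
  $t\notin\lk(s)$, Lemma \ref{le:quotient}\eqref{it:gen} forces
  $t\in I$, and hence $t'\in I$. Translating the edges \eqref{eq:four}
  by $y$, we see that $\ol B$ has degree at least four in $\Delta_R$.
  For \eqref{it:conn} it therefore suffices to show that deleting the
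  vertex $\ol B$, with all its edges, leaves $\Delta_R$ connected.

  Form a graph on the $B$--vertices of $\Delta_R$ by joining two of
  them when they have a common neighbor in $\Delta_R$. This graph is
  finite and connected, and $y\ol W_Iy^{-1}$ is transitive on its
  vertices. Every finite connected graph has a vertex which is not a
  cut vertex, so this graph has no cut vertices. Also, each
  $A$--vertex $\rho\ol A$ with $\rho\in R$ has the two distinct
  neighbors $\rho\ol B$ and $\rho s\ol B$ in $\Delta_R$, so it keeps a
  neighbor when $\ol B$ is deleted. This proves \eqref{it:conn}.

  For \eqref{it:count}, identify $\ol E$ with the subgroup $\pi(E)$ of
  $V$, and let $y$ belong to it. The coset $y\ol W_I$ is active if and
  only if $ft\epsilon\subset yT_I$ for some $f\in F$. In that case $b$
  and $fb$ both lie in $yT_I$, so $f$ preserves $yT_I$ by cleanness.
  Thus $y\ol W_I$ is active if and only if $t\epsilon\subset yT_I$.
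  Next, $y,y'\in\pi(E)$ define the same coset if and only if
  $y^{-1}y'=fw$ with $f\in F$ and $w\in V_I$. Then
  $f(w\epsilon)=\epsilon$, so $f\in V_I$. Thus they define the same
  coset if and only if $y^{-1}y'\in V_I$. Neither condition involves
  $F$. Finally, if $t\in I$ then $\ol W_I$ itself is active.
\end{proof}

\section{Realizing composition factors}\label{sec:image}

We keep the clean subgroup $F$. Let $Z$ be a finite set, on which
permutations act on the right. A \emph{labelling} $z$ assigns an
element of $\Sym(Z)$ to each edge of $\Delta$. The \emph{holonomy} of
an edge path is the product of the labels along it, a label being
inverted when its edge is crossed from an $A$--vertex to a
$B$--vertex.

For $\omega\in\ol W$ and $w\in W$, lift $\omega$ to $x\in V$, and let
$\hol(\omega,w)$ be the holonomy of the projection to $\Delta$ of the
geodesic from $xb$ to $xwb$ in $T$. This is independent of the lift.
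Since $T$ is a tree,
$$(\omega,i)\,w:=\bigl(\omega w,\ i\hol(\omega,w)\bigr)$$
defines an action of $W$ on $\ol W\times Z$. We call this $W$--set
$\Omega_z$. The generators other than $s$ leave the second coordinate
unchanged, and
\begin{equation}\label{eq:s}
  (\omega,i)\,s=\bigl(\omega s,\ i\,z(\omega\ol E)\,
  z(\omega s\ol E)^{-1}\bigr)\,.
\end{equation}

\begin{definition}
  A \emph{datum} consists of a finite set $Z=Z_0\sqcup Z_1$ and
  permutations $\alpha,\beta\in\Sym(Z)$, such that
  $P=\langle\alpha,\beta\rangle$ is transitive and $\beta$ preserves
  $Z_0$ and $Z_1$. Write $\beta=\beta_0\beta_1$, with $\beta_j$
  supported on $Z_j$, and put
  $P'=\langle\alpha,\beta_0,\beta_1\rangle$. The \emph{value} of the
  datum is
  $$\xi:=\iota(P;Z)-\iota(P';Z)\in\cA_0\,.$$
\end{definition}

A datum determines two labellings $z$ and $z'$, given by
$$
\begin{array}{c|ccc}
 &e_0&e_1&e_2\\\hline
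z&\alpha&\beta&1\\
z'&\alpha&\beta_0&\beta_1
\end{array}
$$
and trivial on all other edges. For every edge $e\ne e_0$ the labels
$z(e)$ and $z'(e)$ preserve $Z_0$ and $Z_1$, and
\begin{equation}\label{eq:labels}
  z'(e)=z(e)\ \text{ on }Z_0\,,\qquad z'(e)=z(\phi e)\ \text{ on }Z_1\,.
\end{equation}

\begin{lemma}\label{le:iso}
  The twist of\/ $\Omega_z$ along $O=\ol W\times Z_1$ is isomorphic to
  $\Omega_{z'}$.
\end{lemma}
\begin{proof}
  Define a bijection $h\colon\Omega_{z'}\to\Omega_z^O$ by
  $h(\omega,i)=(\omega,i)$ for $i\in Z_0$, and
  $h(\omega,i)=(\phi(\omega),i)$ for $i\in Z_1$. It commutes with the
  generators other than $s$, by the definition of the twist. Consider
  the action \eqref{eq:s} of $s$, which the twist does not change. If
  $\omega\in\ol A$, then $\phi$ fixes $\omega$ and $\omega s$, and the
  edges $\omega\ol E$ and $\omega s\ol E$ differ from $e_1$ and $e_2$.
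  So $h$ is the identity on both fibers involved, and $z=z'$ on both
  edges. If $\omega\notin\ol A$, then neither edge is $e_0$, and
  equivariance follows from \eqref{eq:labels}.
\end{proof}

\begin{lemma}\label{le:value}
  Let $I$ be admissible and let $R$ be an active coset of\/ $\ol W_I$.
  Then $R\times Z$ is a single $W_I$--orbit in both $\Omega_z$ and
  $\Omega_{z'}$. Its composition index is $[\ol W_I]+\iota(P;Z)$ in the
  first and $[\ol W_I]+\iota(P';Z)$ in the second.
\end{lemma}
\begin{proof}
  The stabilizer of $\omega\in R$ in $W_I$ is the kernel of
  $W_I\to\ol W_I$, and its image in $V$ is $F\cap V_I$. By
  \eqref{eq:pi1}, the group it induces on $\{\omega\}\times Z$ consists
  of the holonomies of all loops in $\Delta_R$ based at $\omega\ol B$.
  By Lemma \ref{le:active}, $\Delta_R$ contains $e_0$, $e_1$, $e_2$ and
  has a spanning tree avoiding them. So this group is generated by the
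  labels of these three edges. It is therefore $P$ for $z$ and $P'$ for
  $z'$, and the lemma follows from \eqref{eq:add}.
\end{proof}

Proposition \ref{prop:twist} and Lemma \ref{le:iso} associate an
element $g\in C$ to the datum and the clean subgroup $F$. Applying
Lemma \ref{le:value} with $I=S$, we see that $\Omega_z$ is indeed
transitive and that
\begin{equation}\label{eq:g}
  d(g)=\xi\,,\qquad d_\star(g)=\mu(\Omega_z)-\mu(\Omega_{z'})\,.
\end{equation}

\begin{lemma}\label{le:span}
  The values of data generate $\cA_0$.
\end{lemma}
\begin{proof}
  Let $\cD\subset\cA_0$ be the subgroup they generate, and let
  $\cA_1\subset\cA$ be spanned by the cyclic groups of prime order.
  Unique factorization gives $\cA=\cA_0\oplus\cA_1$, so it suffices to
  show that $\cD+\cA_1=\cA$.

  For $n\ge5$, take $Z=\Z/n$, with $\alpha\colon i\mapsto i+1$ and
  $\beta\colon i\mapsto 1-i$, and take $Z_1=\{0,1\}$. Then $P$ is
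  dihedral. The group $P'$ contains $\alpha$ and the transposition
  $(0\ 1)$, so it is $\Sym(Z)$. Thus
  $[\Alt_n]-[\Alt_{n-1}]\in\cD+\cA_1$. As $\Alt_4$ is solvable,
  $[\Alt_n]\in\cD+\cA_1$ for all $n$.

  Now let $P$ be any non-abelian finite simple group, and assume
  inductively that $\cD+\cA_1$ contains the classes of all smaller
  groups. Guralnick and Kantor \cite{GK} proved that every non-trivial
  element of $P$ belongs to a generating pair. Since $P$ has even
  order, $P=\langle\alpha,\beta\rangle$ with $\beta$ an involution. Let
  $Z$ be the set of cosets of a maximal subgroup $H$ of $P$, and let
  $Z_1$ be an orbit of $\beta$ of size two. Then $P'$ is primitive and
  contains a transposition, so it is $\Sym(Z)$. By the previous
  paragraph, $[P]-[H]\in\cD+\cA_1$. Hence $[P]\in\cD+\cA_1$.
\end{proof}

\begin{proof}[Proof of Image Theorem]
  By \eqref{eq:g} and Lemma \ref{le:span}, $d(C)=\cA_0$. This group is
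  isomorphic to $\cA/\cA_1$, so it is free abelian of infinite rank.
  Every finite index subgroup of $C$ therefore has an infinite abelian
  quotient, and is not simple.
\end{proof}

The classification of finite simple groups enters only through
\cite{GK}. The dihedral data alone show that $d(C)$ has infinite rank.

\section{Independence}\label{sec:indep}

We next compute the second expression in \eqref{eq:g}.

\begin{proposition}\label{prop:kappa}
  The element $g$ associated with a datum of value $\xi$ and a clean
  subgroup $F$ satisfies $d_\star(g)=\kappa(F)\,\xi$, where
  $$
  \kappa(F):=\sum_{u\in\st(s)}n_{\st(u)}\,
  \frac{|\ol W_{\st(u)}|}{|\ol W|}\,.
  $$
\end{proposition}
\begin{proof}
  Fix $u\in S$ and put $I=\st(u)$. We compare the contributions of $u$
  to $\mu(\Omega_z)$ and to $\mu(\Omega_{z'})$. If $u\notin\st(s)$ then
  $s\notin I$, and the two actions of $W_I$ coincide. So assume
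  $u\in\st(s)$. Then $I$ is admissible, and the action of $W_I$ over a
  coset $R$ of $\ol W_I$ depends only on the labels on $\Delta_R$.
  There are three kinds of cosets.

  First consider the cosets for which $\Delta_R$ does not contain
  $e_0$. They are permuted by $\phi$. For each of them, $R\times Z_0$
  and $R\times Z_1$ are invariant under both actions. By
  \eqref{eq:labels} the actions agree on $R\times Z_0$. Also by
  \eqref{eq:labels}, the map $(\omega,i)\mapsto(\phi(\omega),i)$ from
  $R\times Z_1\subset\Omega_{z'}$ to
  $\phi(R)\times Z_1\subset\Omega_z$ carries the action of $w\in W_I$
  to that of $\phi(w)$. Since $\phi$ is an automorphism of $W_I$,
  corresponding orbits have the same composition index. So these cosets
  make the same total contribution to the two sums.

  Next, if $\Delta_R$ contains $e_0$ but $R$ is not active, then $z=z'$
  on $\Delta_R$ by Lemma \ref{le:active}\eqref{it:both}. The
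  contributions are again equal.

  Finally, if $R$ is active, Lemma \ref{le:value} shows that each of
  the $|\ol W_I|\,|Z|$ points of $R\times Z$ contributes
  $\xi/(|\ol W|\,|Z|)$ to $\mu(\Omega_z)-\mu(\Omega_{z'})$. There are
  $n_I$ such cosets.
\end{proof}

\begin{proof}[Proof of Independence Theorem]
  We first make a better choice of $s$ and $t$. Keep $\phi$, and among
  the vertices whose star it fixes pointwise, choose $s$ as close as
  possible in $L$ to the set of vertices moved by $\phi$. The distance
  is finite, since $L$ is connected, and it is at least $2$. If it were
  larger than $2$, the next vertex along a shortest path would also
  have its star fixed. So some $u_0\in\lk(s)$ has a neighbor $t$ moved
  by $\phi$. We carry out the preceding constructions with these $s$
  and $t$. Then $n_{\st(u_0)}>0$, by Lemma
  \ref{le:active}\eqref{it:count}.

  Fix a clean subgroup $F$, of rank $r$. Let $I=\st(u)$ with
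  $u\in\st(s)$, and write $\Delta_I$ for the subgraph belonging to the
  coset $\ol W_I$. By \eqref{eq:pi1}, $F\cap V_I=\pi_1(\Delta_I)$ is a
  free factor of $F=\pi_1(\Delta)$. We claim that its rank $r_I$ is
  less than $r$. By hypothesis $I\ne S$, so Lemma
  \ref{le:quotient}\eqref{it:prod} gives $\ol W_I\ol E\ne\ol W$. Thus
  $\Delta_I$ misses an edge of $\Delta$. Now $\Delta$ has no vertex of
  degree one, so it contains a cycle. Since $\ol W$ is transitive on
  edges, every edge lies on a cycle. This proves the claim.

  For $m\ge1$ let $F_m$ be the kernel of $F\to H_1(F;\Z/m)$. It is
  clean, and $F_1=F$. Replacing $F$ by $F_m$ multiplies $|\ol W|$ by
  $m^r$. It multiplies $|\ol W_I|$ by the order of the image of
  $F\cap V_I$ in $H_1(F;\Z/m)$, which is $m^{r_I}$. By Lemma
  \ref{le:active}\eqref{it:count}, it does not change $n_I$. Hence
  $$\kappa(F_m)=\Phi(1/m)\,,$$
  where $\Phi$ is a polynomial with non-negative rational coefficients
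  and no constant term. It is non-zero because $n_{\st(u_0)}>0$.

  Let $H\subset\Q$ be the additive group generated by the differences
  $\Phi(1/m)-\Phi(1)$. For each prime $\ell$, the $\ell$--adic
  valuation of $\Phi(\ell^{-j})-\Phi(1)$ tends to $-\infty$ as
  $j\to\infty$, since the leading term dominates. So, given $x\in\Q$
  and a prime $\ell$, there is an integer $n$ prime to $\ell$ with
  $nx\in H$. The ideal $\{n\in\Z~|~nx\in H\}$ thus lies in no maximal
  ideal, and $x\in H$. That is, $H=\Q$.

  By \eqref{eq:g}, Proposition \ref{prop:kappa} and Lemma
  \ref{le:span}, the image of $(d,d_\star)$ contains
  $(\xi,\Phi(1/m)\,\xi)$ for all $\xi\in\cA_0$ and all $m\ge1$. Taking
  differences, we see that it contains $(0,x\xi)$ for all $x\in\Q$. So
  it contains $0\oplus(\cA_0\otimes\Q)$. It also projects onto the
  first factor, which completes the proof.
\end{proof}

\section{Odd graphs and Bourdon buildings}\label{sec:examples}

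\begin{proof}[Proof of Non-simplicity Theorem]
  (1) The vertices of $O_k$ are the $(k-1)$--element subsets of
  $\{1,\dots,2k-1\}$, two being adjacent when they are disjoint. For
  $k\ge3$ this graph is connected and $k$--regular, with girth at least
  $5$. So it is not a join. Hence the right-angled Coxeter group $W$
  with $L=O_k$ is irreducible, and no vertex is adjacent to all the
  others. Transposing two elements of a vertex $s$ gives a non-trivial
  symmetry fixing $\st(s)$ pointwise. The Independence Theorem
  therefore applies, and both $C$ and the kernel of $d$ in $C$ have
  infinite abelian quotients. This proves (1) for the lattice $W$.

  The general case reduces to this one by known results. The complex
  $X_{O_k}$ is Gromov hyperbolic, since its links have girth at least
  $5$. A hyperbolic group acting properly and cocompactly on a CAT(0)
  cube complex is virtually torsion free, and its quasiconvex subgroups
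  are separable \cite{Agol,HW}. Woodhouse \cite{Woodhouse} proved that
  two compact square complexes with all links isomorphic to $O_k$ have
  a common finite cover, provided that the finite index subgroups of
  their hyperplane subgroups are separable. So every uniform lattice in
  $\Aut(X_{O_k})$ has a conjugate commensurable with $W$. This
  conjugation identifies its commensurator with $C$, compatibly with
  $d$.

  (2) Let $L$ be the complete bipartite graph $K_{q,q}$, with
  $m_{st}=p/2$ on every edge. Then $\Sigma$ is a simply connected
  complex of $p$--gons with all links $K_{q,q}$, so it is Bourdon's
  building $I_{p,q}$ \cite{Bourdon}. No two distinct generators
  commute, so $(W,S)$ is irreducible. Transposing two vertices on one
  side of $L$ fixes the star of a third vertex on that side, so $(W,S)$
  is flexible. The other hypotheses of the Independence Theorem are
  clear.

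  Bourdon and Pajot \cite{BP} proved that every quasi-isometry of
  $I_{p,q}$, for $p\ge5$ and $q\ge3$, is at bounded distance from an
  automorphism. This automorphism is unique, because only the identity
  has bounded displacement. It follows that every isomorphism between
  finite index subgroups of $W$ is conjugation by a unique element of
  $C$, so $C=\Comm(W)$. The generators of $\AComm(W)$ then normalize
  members of $\cL$. By Proposition \ref{prop:star}, both $d$ and
  $d_\star$ vanish on $\AComm(W)$. But $d_\star$ maps $\ker d$ onto the
  infinite group $\cA_0\otimes\Q$, so $\AComm(W)$ has infinite index in
  $\ker d$.
\end{proof}

\end{document}
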